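\documentclass{amsart}
\title{Rows, Columns, and $K$-Knuth Equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb}
\usepackage{ytableau}
\ytableausetup{centertableaux,boxsize=1.7em}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\row}{\mathfrak{row}}
\newcommand{\lis}{\mathfrak{lis}}
\newcommand{\lds}{\mathfrak{lds}}
\newcommand{\red}{\rightsquigarrow}

\begin{document}

\begin{abstract}
Gaetz, Mastrianni, Patrias, Peck, Robichaux, Schwein, and Tam proved that every right-alignable increasing tableau is a \emph{unique rectification target} (URT). We give a short, self-contained proof. The $K$-Knuth relations are generated by moves that preserve the rows of a word and moves that preserve its columns. For a rectangle, the rows and the columns determine each other, and every right-alignable tableau is a corner of a rectangle. We also give short proofs of the same authors' bound on the length of intermediate words and of their classification of hook-shaped URTs.
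\end{abstract}

\maketitle

\section{Introduction}

In 2007, Thomas and Yong extended jeu de taquin to increasing tableaux in order to compute in the $K$-theory of Grassmannians~\cite{ThYo}. Buch and Samuel showed that this algorithm is governed by an equivalence relation on words, called \emph{$K$-Knuth equivalence}~\cite{BuSa}. The same relation is respected by the Hecke insertion of Buch et al.~\cite{BKSTY}.

A Knuth class contains exactly one tableau, but a $K$-Knuth class may contain several. A tableau that is alone in its class is a \emph{unique rectification target} (URT), and Patrias and Pylyavskyy asked which tableaux have this property~\cite{PaPy}. Superstandard tableaux~\cite{ThYo} and minimal tableaux~\cite{BuSa} do. Gaetz et al.\ proved that so do all \emph{right-alignable} tableaux, including all tableaux of rectangular shape~\cite[Theorem 5.3]{GMPPRST}. The main purpose of this paper is to give a simpler proof of that theorem.

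The proof in~\cite{GMPPRST}, the only earlier one we know, works with fillings of hook-closed shapes and their repetitive reading words. It checks that these words are closed under each $K$-Knuth move by examining the possible positions of the boxes involved, and then shows that only one of them is the row word of a tableau. Our proof needs neither notion, and no move is analyzed on a diagram. We attach ``rows'' and ``columns'' to an arbitrary word and observe that every generating move preserves one or the other. For a rectangle, preserving one is the same as preserving both. Right-alignability is used only once, to complete the tableau to a rectangle.

The rows and columns of a word are defined by longest monotone subwords, an idea that goes back to Seidenberg~\cite{Se} and Schensted~\cite{Sc}. The row statistic also appears in the last step of the original proof~\cite[Lemma 5.15]{GMPPRST}. For permutations, the rigidity of the rectangular case is familiar from the extremal cases of the Erd\H{o}s--Szekeres theorem; see Romik~\cite{Ro} and Czabarka and Wang~\cite{CzWa}. Our contribution is the splitting of the $K$-Knuth relations into row and column moves, together with the reduction to rectangles.

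In Section 2, we fix notation and recall some standard facts. In Section 3, we prove that right-alignable tableaux are URTs. That proof relies on no outside result and is independent of the later sections.

Sections 4 and 5 treat two other principal results of~\cite{GMPPRST}. In Section 4, we prove the bound $\frac13n(n+1)(n+2)+3$ on the length of intermediate words without using Hecke insertion. In Section 5, we classify the hook-shaped URTs. We do not revisit the algorithm or the conjectures of~\cite{GMPPRST}. Numbered references to that paper follow its arXiv version.

\section{Background}

\subsection{Increasing Tableaux}
The box $(i,j)$ lies in row $i$ and column $j$, with row $1$ on top. A filling of a set of boxes is \emph{increasing} if it strictly increases along rows and down columns. A \emph{tableau} is an increasing filling of the Young diagram of a partition, and $T^t$ is the transpose of~$T$. A tableau is \emph{on} $[n]=\{1,\dots,n\}$ if its entries lie in $[n]$, and it is \emph{initial} if its set of entries equals $[n]$ for some~$n$.

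Letters and entries are positive integers, except that Section 3 uses an auxiliary tableau with rational entries. The definitions of equivalence, reading word, height, and width below depend only on the order of the letters, so they apply to it unchanged.

\subsection{$K$-Knuth Equivalence}
A \emph{$K$-Knuth move} replaces a factor (a block of consecutive letters) of a word according to one of the rules
\begin{align*}
xzy&\equiv zxy, & yxz&\equiv yzx &&(x<y<z),\\
x&\equiv xx, & xyx&\equiv yxy.
\end{align*}
We write $w\equiv w'$ if a sequence of such moves leads from $w$ to~$w'$.

The \emph{row word} $\row(T)$ lists the rows of $T$ from bottom to top, each from left to right. We write $T\equiv T'$ if $\row(T)\equiv\row(T')$. By~\cite[Theorem 6.2]{BuSa}, this holds exactly when $T$ and $T'$ are related by $K$-jeu de taquin slides. As in~\cite{GMPPRST}, we use the following form of the definition of a URT.

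\begin{definition}
A tableau $T$ is a \emph{unique rectification target} if $T'\equiv T$ implies $T'=T$ for every tableau~$T'$.
\end{definition}

\subsection{Reading Words}
A \emph{reading word} of $T$ lists the entry of each box once, with $\alpha$ before $\beta$ whenever $\alpha\neq\beta$ is weakly southwest of~$\beta$. The row word is an example. Subwords need not be consecutive, and ``increasing'' and ``decreasing'' are meant strictly. We write $\lis(w)$ and $\lds(w)$ for the greatest lengths of an increasing and a decreasing subword of~$w$.

\begin{definition}
The \emph{height} of an occurrence of a letter in $w$ is the greatest length of a decreasing subword starting there. Its \emph{width} is the greatest length of an increasing subword ending there. Let $H_i(w)$ be the set of letters that occur with height~$i$, and let $W_j(w)$ be the set of letters that occur with width~$j$.
\end{definition}

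\begin{example}
The word $3142$ has heights $2,1,2,1$ and widths $1,1,2,2$. Thus $H_1=\{1,2\}$, $H_2=\{3,4\}$, $W_1=\{1,3\}$, and $W_2=\{2,4\}$.
\end{example}

These sets are the rows and columns of a word, in the following standard sense.

\begin{lemma}\label{lem:reading}
In a reading word of a tableau, the letter from box $(i,j)$ has height $i$ and width~$j$.
\end{lemma}
\begin{proof}
A box read after $\alpha$ is not weakly southwest of~$\alpha$. So it lies in a higher row if its entry is smaller, and in a column further right if its entry is larger. Hence the height is at most $i$ and the width is at most~$j$. Column $j$ and row $i$ supply subwords attaining these bounds.
\end{proof}

\subsection{$K$-Knuth Invariants}
The known invariants in this subsection are needed only in Section 5.

Start with the sequence $1,2,3,\dots$ and read a word $w$ from left to right. For each letter $i$, put the terms in positions $i$ and $i+1$ in decreasing order. The result is the \emph{Hecke permutation} $\pi(w)$. Once two values are inverted in this process, they stay inverted.

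\begin{proposition}[\cite{BuSa,ThYo,GMPPRST}]\label{prop:invariants}
Suppose $T\equiv T'$. Then
\begin{enumerate}
\item $T^t\equiv (T')^t$;
\item $T$ and $T'$ have the same first row and the same first column;
\item $\pi(\row(T))=\pi(\row(T'))$.
\end{enumerate}
\end{proposition}
\begin{proof}
Part (1) holds because $K$-jeu de taquin slides commute with transposition. For (2), delete all letters larger than some~$t$. This turns each $K$-Knuth move into a move or an equality, and moves preserve $\lis$ and $\lds$ (see \cite[Theorem 6.1]{ThYo}, or Lemma~\ref{lem:rowmove} below and its mirror image). By Lemma~\ref{lem:reading}, these two numbers count the entries at most $t$ in the first row and the first column. Part (3) holds because the sorting operations are idempotent, satisfy the braid relation, and commute when their indices differ by at least two.
\end{proof}

\section{Right-Alignable Tableaux}

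\begin{definition}
The \emph{right alignment} $T_R$ of a tableau $T$ is obtained by sliding each row to the right until it ends in the same column as the first row. The tableau $T$ is \emph{right-alignable} if $T_R$ is increasing.
\end{definition}

\begin{example}\label{ex:align}
The tableau $T$ below is right-alignable. The rectangle $S$ is the one that our proof will build from it.
\[
T=\begin{ytableau}
1&2&3&5\\ 3&4&6\\ 7
\end{ytableau}\qquad
T_R=\begin{ytableau}
1&2&3&5\\ \none&3&4&6\\ \none&\none&\none&7
\end{ytableau}\qquad
S=\begin{ytableau}
1&2&3&5\\ 1.1&3&4&6\\ 1.2&3.1&4.1&7
\end{ytableau}
\]
\end{example}

\begin{theorem}[{\cite[Theorem 5.3]{GMPPRST}}]\label{thm:main}
All right-alignable tableaux are URTs.
\end{theorem}

\begin{corollary}
Rectangular tableaux and superstandard tableaux are URTs.
\end{corollary}

We deduce the theorem from the following proposition, which is proved in Section~\ref{sec:moves}.

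\begin{proposition}\label{prop:rect}
Let $S$ be a rectangular tableau. If $w$ is $K$-Knuth equivalent to a reading word of $S$, then $H_i(w)$ is the set of entries in row $i$ of $S$, for every~$i$.
\end{proposition}

\subsection{Proof of Theorem~\ref{thm:main}}
Let $T$ be right-alignable with $k$ rows. Column $j$ of $T_R$ occupies rows $1,\dots,k_j$, where $1\le k_1\le k_2\le\cdots$. Fix a rational number $0<\varepsilon\le 1/k$, and extend $T_R$ to a rectangle $S$ with $k$ rows by setting
\[
S(i,j)=T_R(k_j,j)+(i-k_j)\varepsilon\qquad(k_j<i\le k).
\]
The new entries are not integers, and the columns of $S$ increase. The rows increase too, since a new box $(i,j)$ satisfies
\[
S(i,j)<T_R(k_j,j)+1\le T_R(k_j,j+1)\le S(i,j+1).
\]

Let $u$ list the new entries by rows, from bottom to top. No box of $T_R$ is weakly southwest of a new box, so $u\,\row(T)$ is a reading word of~$S$.

Now suppose $T'\equiv T$, and put $w=u\,\row(T')\equiv u\,\row(T)$. The integer letters of $w$ are those of the suffix $\row(T')$, and a prefix does not affect heights. By Lemma~\ref{lem:reading}, the integers in $H_i(w)$ therefore form row $i$ of~$T'$. By Proposition~\ref{prop:rect}, they are the integers in row $i$ of $S$, which form row $i$ of~$T$. Hence $T'=T$. \qed

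\subsection{Row Moves and Column Moves}\label{sec:moves}

\begin{definition}
A \emph{row move} replaces a factor of a word according to one of the rules
\[
x\leftrightarrow xx,\qquad xzy\leftrightarrow zxy\quad(x<y<z),\qquad aba\leftrightarrow baba\quad(a\neq b).
\]
A \emph{column move} is a row move with both sides written backwards.
\end{definition}

Every $K$-Knuth move is a composite of these. Indeed, $yxz\leftrightarrow yzx$ is a column move, and
\[
xyx\leftrightarrow yxyx\leftrightarrow yxy
\]
is a row move followed by a column move.

\begin{lemma}\label{lem:rowmove}
A row move preserves $\lis(w)$ and every set $H_i(w)$.
\end{lemma}
\begin{proof}
The factors $x$ and $xx$ have the same increasing subwords, as do $aba$ and $baba$. The only increasing subword not common to $xzy$ and $zxy$ is $xz$, which can be replaced by~$xy$. So $\lis$ is preserved.

The height of a letter is one more than the greatest height of a smaller letter to its right, or $1$ if there is none. It is therefore enough to check that the old and new factors carry the same set of pairs (letter, height).

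In $xx$ the two letters have the same height. In $baba$ the two $b$'s have the same height: either the $a$ between them is larger than $b$, or it is smaller and has the same height as the last~$a$. In $xzy\leftrightarrow zxy$ the heights of $x$ and $y$ do not change, and that of $x$ is at most that of~$y$. Since $z$ has $y$ to its right in both words, its height does not change either.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rect}]
Say that $w$ \emph{matches} $S$ if, for all $i,j\geq1$, the sets $H_i(w)$ and $W_j(w)$ are row $i$ and column $j$ of~$S$. (Rows and columns outside $S$ are empty.) Reading words of $S$ match $S$ by Lemma~\ref{lem:reading}, so it suffices to show that row and column moves preserve matching. Reversing a word exchanges heights with widths and row moves with column moves. As we may transpose $S$, we need only consider row moves.

Let $S$ have $m$ columns, let $w$ match $S$, and let $w'$ differ from $w$ by a row move. By Lemma~\ref{lem:rowmove}, $H_i(w')$ is row $i$ of $S$ and $\lis(w')=m$. Letters of equal height appear in weakly increasing order. Hence every occurrence of $S(i,j)$ with height $i$ is the $j$th term of an increasing subword
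\[
S(i,1)\,S(i,2)\cdots S(i,m)
\]
of $w'$. Its width is thus at least~$j$, and a greater width would give $\lis(w')>m$. So $W_j(w')$ is column $j$ of $S$, and $w'$ matches~$S$.
\end{proof}

\section{Length of Intermediate Words}

\begin{theorem}[{\cite[Theorem 4.2]{GMPPRST}}]\label{thm:length}
If $T_1\equiv T_2$ are tableaux on $[n]$, then $\row(T_1)$ and $\row(T_2)$ are connected by $K$-Knuth moves through words of length at most $N=\frac13n(n+1)(n+2)+3$.
\end{theorem}

In particular, equivalence of tableaux can be decided by a finite search. As in~\cite{GMPPRST}, we will shorten words by deleting letters that have no effect on an insertion. The technical part of the original proof shows that Hecke insertion can be carried out without lengthening a word, and the difficulty comes from keeping the columns increasing. We avoid it by ignoring the columns, which turns out not to change the bound.

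\subsection{Bumping}
A \emph{row} is an increasing word, possibly empty. Write $w\red w'$ if $w'$ is reached from $w$ by $K$-Knuth moves none of which increases the length. The following identities extend the bumping rules of Schensted~\cite{Sc} and of Edelman and Greene~\cite{EdGr}; compare~\cite[Lemma 4.7(1)]{GMPPRST}.

\begin{lemma}\label{lem:bump}
If $AyxC$ is a row, where $x$ and $y$ are letters, then
\[
AxC\,y\red x\,AyC\qquad\text{and}\qquad AyxC\,y\red x\,AyxC.
\]
\end{lemma}
\begin{proof}
Repeated use of the two three-letter Knuth rules gives $xCy\red xyC$ and $Axy\red xAy$. Therefore
\begin{gather*}
AxCy\red AxyC\red xAyC,\\
AyxCy\red AyxyC\red AxyxC\red xAyxC.\qedhere
\end{gather*}
\end{proof}

\begin{definition}
A \emph{stack} is a sequence of rows $R_1,\dots,R_n$ in which $R_i$ has letters in $\{i,\dots,n\}$. Its \emph{word} is $R_n\cdots R_1$. To \emph{insert} $y\in\{i,\dots,n\}$ into $R_i$, proceed as follows.
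\begin{enumerate}
\item If no letter of $R_i$ exceeds $y$, append $y$ unless it is already present, and stop.
\item Otherwise, let $x$ be the least letter of $R_i$ exceeding~$y$. Replace $x$ by $y$ unless $y$ is already present. In either case, insert $x$ into~$R_{i+1}$.
\end{enumerate}
For a word $w$ on $[n]$, let $\sigma(w)$ be the word of the stack obtained from the empty stack by inserting the letters of $w$ into $R_1$, from left to right.
\end{definition}

Since $x>y\ge i$ in step (2), insertion always produces a stack.

\begin{example}
The word $2131$ gives $R_1=13$ and $R_2=23$. These rows do not form a tableau.
\end{example}

\subsection{Proof of Theorem~\ref{thm:length}}
Lemma~\ref{lem:bump} and the move $yy\red y$ show that $w\red\sigma(w)$ for every word $w$ on~$[n]$.

Give each letter $r$ of a stack the weight $n+1-r$. Any change to a row increases the total weight, and the total weight never exceeds
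\[
M=\sum_{i=1}^n\binom{n-i+2}{2}=\frac{n(n+1)(n+2)}{6}.
\]
So when a word is inserted, at most $M$ of its letters change the stack.

Consider a $K$-Knuth move from $ufv$ to $ugv$, where the factors $f$ and $g$ have length at most~$3$. Delete from $u$ and $v$ every letter that changes the stack in neither of the two insertions. The resulting words $u'$ and $v'$ have at most $2M$ letters in all, and
\[
u'fv'\red\sigma(u'fv')=\sigma(ufv),\qquad u'gv'\red\sigma(u'gv')=\sigma(ugv).
\]
As $u'fv'$ and $u'gv'$ differ by one move, $\sigma(ufv)$ and $\sigma(ugv)$ are connected through words of length at most $2M+3=N$.

Applying this to each move in a chain from $\row(T_1)$ to $\row(T_2)$ connects $\sigma(\row(T_1))$ to $\sigma(\row(T_2))$ within length~$N$. Finally, $\row(T_i)\red\sigma(\row(T_i))$, and a tableau on $[n]$ has at most $n(n+1)/2\le N$ boxes. \qed

\section{Hook-Shaped Tableaux}

\begin{definition}
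A tableau is \emph{hook-shaped} if all of its boxes lie in the first row or the first column. Its \emph{arm} and \emph{leg} are the entries of the first row and the first column, respectively, with the corner box omitted.
\end{definition}

\begin{theorem}[{\cite[Theorem 6.4]{GMPPRST}}]
An initial hook-shaped tableau $T$ is a URT if and only if its arm and its leg each consist of consecutive integers.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:invariants}(1), we may transpose $T$ when convenient.

Suppose first that the arm and leg are consecutive. Since $T$ is initial, we may assume that its first row is $1,2,\dots,k$. Let $T'\equiv T$ with $T'\neq T$. The two tableaux have the same first row and first column, so some row of $T'$ below the first has at least two boxes. Let the lowest such row begin with $p<z$, and let the leg of $T$ be $\ell,\ell+1,\dots,m$. Then $2\le\ell\le p\le m$.

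The word $\row(T')$ begins $m,m-1,\dots,p,z$. In the computation of its Hecke permutation, the letters $m,\dots,p$ carry the value $m+1$ to position $p$ and leave the value $1$ in position~$1$. The letter $z>p$ then inverts two values different from $1$ and $m+1$. On the other hand, $\row(T)=m\cdots\ell\,1\cdots k$ only carries $m+1$ to the left and then $1$ to the right. So every inversion of $\pi(\row(T))$ involves $1$ or $m+1$, contradicting Proposition~\ref{prop:invariants}(3).

Conversely, suppose that the arm has adjacent entries $a<c$ with $c>a+1$. Since $T$ is initial, $d=a+1$ lies in the leg. Write $\row(T)=D\,d\,E\,R$, where $R$ is the first row and $DdE$ is the leg in decreasing order. Placing $c$ in box $(2,2)$ gives a tableau $T'\neq T$ with row word $D\,d\,E\,c\,R$. We show that $T'\equiv T$.

Read backwards, Lemma~\ref{lem:bump} says the following. If $b$ exceeds the first letter of a row $Q$, and $y$ is the largest letter of $Q$ less than $b$, then
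\begin{equation}\label{eq:reverse}\tag{$\star$}
bQ\equiv Q'y,
\end{equation}
where $Q'=Q$ if $b$ occurs in $Q$, and otherwise $Q'$ is $Q$ with $y$ replaced by~$b$.

Use \eqref{eq:reverse} to pass the letters of $E$ through $R$, smallest first. This is possible because the current row always contains a smaller letter, namely $1$ or the letter just passed. All letters of $E$ are at most $a$, so $ER\equiv Qv$ for some word $v$ and some row $Q$ in which $a$ and $c$ are still adjacent.

By \eqref{eq:reverse} again, $dQ$ is equivalent to a word ending in~$a$. Thus $dQ\equiv dQa\equiv dcQ$, where the second step is Lemma~\ref{lem:bump}. It follows that
\[
dER\equiv dQv\equiv dcQv\equiv dcER\equiv dEcR,
\]
the last step by moves $yzx\equiv yxz$ with $z=c$. Hence $T'\equiv T$, and $T$ is not a URT.
\end{proof}

\end{document}
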